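\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Density of intermediate $\beta$-shifts of finite type by one extremal choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Sahlsten, Samuel and Steiner proved that the intermediate $\beta$-shifts of finite type are dense in their parameter space. We give a short, self-contained proof. Fix the first $n$ digits of $0$ and of $1$ and, among the nearby parameters compatible with these digits, take one of largest slope. For large $n$, its shift is of finite type.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

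Expansions in a non-integer base $\beta$ were introduced by R\'enyi \cite{Renyi} and Parry \cite{Parry60} through the map $x \mapsto \beta x \bmod 1$. Parry \cite{Parry64} went on to study the translated maps $x \mapsto \beta x + \alpha \bmod 1$. We consider those with two branches, whose parameters range over
\[
\Delta = \{ (\beta,\alpha) \in \mathbb{R}^2 \colon 1 < \beta < 2, \ 0 \leq \alpha \leq 2-\beta \}.
\]
Such a map jumps at $p = p_{\beta,\alpha} = (1-\alpha)/\beta$. Recording the side of $p$ on which each point of an orbit falls produces a set $\Omega_{\beta,\alpha}$ of binary sequences, the \textsl{intermediate $\beta$-shift}. The two one-sided codings of $p$ itself are called the kneading invariants.

A shift of finite type is specified by finitely many forbidden words, so it can be studied through a finite graph \cite{LM}. It is therefore useful to know that such shifts occur near every parameter. On the edge $\alpha = 0$ this was shown by Parry \cite{Parry60}. In the interior of $\Delta$, Li, Sahlsten and Samuel \cite{LSS} showed that finite type is equivalent to periodicity of both kneading invariants. Li, Sahlsten, Samuel and Steiner then obtained the following result, of which this note gives a new proof.

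\begin{theorem}[\cite{LSSS}]\label{thm:density}
Every non-empty relatively open subset of $\Delta$ contains a point $(\beta,\alpha)$ such that $\Omega_{\beta,\alpha}$ is of finite type.
\end{theorem}

The proof in \cite{LSSS} replaces the kneading invariants by periodic words and realises these by the classification of kneading pairs \cite{BSV,HS}. It needs a further result of \cite{BSV} when the new pair is not admissible, and it locates the new parameter by entropy and series estimates. Langeveld and Samuel \cite{LS} later approximated $\Omega_{\beta,\alpha}$ by finite type shifts contained in it. Density within fibres of $\Delta$ is studied in \cite{QSW,SLD}. We do not address these refinements.

The closest earlier argument, and the simplest we know of, is due to Ding and Sun \cite[Section 4]{DS}. It is written for negative slopes but carries over to $\Delta$. They first vary $\alpha$ until the orbit of $0$ meets the discontinuity. They then construct an analytic curve on which this persists, and move along it until the orbit of $1$ meets the discontinuity too. Each move uses a connectedness argument to show that an itinerary would otherwise be constant. The second also uses the fact that the kneading determinant, a power series going back to Milnor and Thurston \cite{MT}, has isolated zeros.

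We keep this last ingredient of \cite{DS}. The two moves, the curve and the connectedness arguments are replaced by a single choice. Prescribing $n$ digits of $0$ and of $1$ imposes finitely many polynomial inequalities on the parameter, as in Faller and Pfister \cite{FP}. \emph{We maximise the slope subject to these inequalities.} Two of them must then be equalities, and a short comparison of digits shows that both $0$ and $1$ reach the discontinuity. The finite type property is then read off from an explicit set of forbidden words, with no Markov partition. The only outside facts used are compactness and the isolation of the zeros of a non-zero power series.

\section{Preliminaries}

\subsection{Subshifts}

A \textsl{word} is a non-empty finite string $w = w_1 \cdots w_m$ of the digits $0$ and $1$, and $\lvert w \rvert = m$ is its length. A \textsl{subword} of a word or sequence is a block of consecutive digits in it. A set $\Omega \subseteq \{0,1\}^{\mathbb{N}}$ is a \textsl{subshift of finite type} if, for some finite set $F$ of words, it consists exactly of the sequences with no subword in $F$.

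\subsection{Intermediate $\beta$-shifts and expansions}

The interior $\Delta^{\circ}$, where $0 < \alpha < 2-\beta$, is dense in $\Delta$, so we work only there. Fix $(\beta,\alpha) \in \Delta^{\circ}$. The maps $T^{\pm} = T^{\pm}_{\beta,\alpha}$ on $[0,1]$ are given by $\beta x + \alpha \bmod 1$ for $x \neq p$, with $T^{+}(p) = 0$ and $T^{-}(p) = 1$. We say that $x$ \textsl{reaches} $p$ if its orbit contains $p$; it does not matter which of the two maps is used.

The $k$-th digit of the expansion $\tau^{\pm}(x) = \tau^{\pm}_{\beta,\alpha}(x)$ is $0$ if $(T^{\pm})^{k-1}(x) < p$ and $1$ if $(T^{\pm})^{k-1}(x) > p$. In case of equality it is $1$ for $\tau^{+}$ and $0$ for $\tau^{-}$. The intermediate $\beta$-shift is
\[
\Omega_{\beta,\alpha} = \tau^{+}\big([0,1)\big) \cup \tau^{-}\big((0,1]\big).
\]
The endpoints are thus coded from inside the interval, as in \cite{LS}. This is the shift described by the kneading inequalities in \cite{LSSS}.

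For $d \in \{0,1\}$ and $z \in \mathbb{R}$ put $f_d(z) = \beta z + \alpha - d$. For a word $w$ of length $m$ put $f_w = f_{w_m} \circ \cdots \circ f_{w_1}$, an affine map of slope $\beta^m$. A \textsl{path with digits} $\xi_1, \xi_2, \ldots$ is a finite or infinite real sequence $z_0, z_1, \ldots$ with $z_k = f_{\xi_k}(z_{k-1})$.

For $z \in [0,1]$ we have $0 < \beta z + \alpha < 2$. So if $z \neq p$, exactly one of $f_0(z)$ and $f_1(z)$ lies in $[0,1]$, and it equals $T^{\pm}(z) \in (0,1)$. At $p$ we have $f_0(p) = 1$ and $f_1(p) = 0$. This gives two facts.
\begin{itemize}
\item[(A)] The paths in $[0,1)$ are the orbits of $T^{+}$ in $[0,1)$, with digits given by $\tau^{+}$. The same holds for $(0,1]$, $T^{-}$ and $\tau^{-}$.
\item[(B)] If a path in $[0,1]$ has $z_k \in \{0,1\}$ for some $k \geq 1$, then $z_0$ reaches $p$.
\end{itemize}
Finally, every $\xi \in \{0,1\}^{\mathbb{N}}$ is the digit sequence of exactly one bounded path, namely
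\begin{equation}\label{eq:bounded}
z_j = \sum_{k=1}^{\infty} (\xi_{j+k} - \alpha)\, \beta^{-k}.
\end{equation}
It is unique because the distance between two paths with the same digits is multiplied by $\beta$ at each step.

\subsection{Intermediate $\beta$-shifts of finite type}

The next lemma is one direction of the criterion of \cite{LSS}. We include a direct proof.

\begin{lemma}\label{lem:sft}
Let $(\beta,\alpha) \in \Delta^{\circ}$. If both $0$ and $1$ reach $p$, then $\Omega_{\beta,\alpha}$ is of finite type.
\end{lemma}

\begin{proof}
Call a word $w$ \textsl{bad} if $f_w(0) \geq 1$ or $f_w(1) \leq 0$. Then $f_w$ maps $[0,1)$ off itself and $(0,1]$ off itself, so by (A) no element of $\Omega_{\beta,\alpha}$ has a bad subword. Conversely, let $\xi$ have no bad subword and let $(z_j)$ be its bounded path. For $w = \xi_{j+1} \cdots \xi_{j+m}$ we have
\[
z_{j+m} - \beta^m z_j = f_w(0) < 1 \quad \text{and} \quad z_{j+m} + \beta^m (1 - z_j) = f_w(1) > 0.
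\]
Letting $m \to \infty$ gives $0 \leq z_j \leq 1$. The path cannot visit both $0$ and $1$, as the digits between the visits would form a bad word. Hence $\xi \in \Omega_{\beta,\alpha}$ by (A).

It now suffices to bound the length of a bad word $w$ with no shorter bad subword. Say $f_w(0) \geq 1$, and split $w = st$ into two words. Then $f_s(0) < 1$, since $s$ is not bad. Also $f_s(0) > 0$, since otherwise $f_t(0) \geq f_w(0) \geq 1$ and $t$ would be bad. So the path from $0$ with digits $w$ lies in $(0,1)$ at times $1, \ldots, \lvert w \rvert - 1$. If $0$ reaches $p$ at time $m$, this forces $\lvert w \rvert \leq m+1$. The case $f_w(1) \leq 0$ is symmetric and uses the orbit of $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}

Fix $(\beta,\alpha) \in \Delta^{\circ}$, and let $u = \tau^{+}_{\beta,\alpha}(0)$ and $v = \tau^{-}_{\beta,\alpha}(1)$. Keeping these digits, define polynomials in the variable parameter $(b,a)$ by
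\[
x_0 = 0, \quad x_k = b\, x_{k-1} + a - u_k, \qquad\qquad y_0 = 1, \quad y_k = b\, y_{k-1} + a - v_k.
\]
At each $(b,a) \in \Delta^{\circ}$ these are the paths from $0$ and $1$ with digits $u$ and $v$. At $(\beta,\alpha)$ they lie in $[0,1)$ and $(0,1]$ respectively. Hence $(\beta,\alpha)$ belongs to each of the nested, relatively closed sets
\[
K_n = \{ (b,a) \in \Delta^{\circ} \colon x_k, y_k \in [0,1] \text{ for } 1 \leq k \leq n \}.
\]

\medskip
\noindent\textbf{Step 1: the constraints confine the parameter.}
If $(b,a)$ lies in every $K_n$, then \eqref{eq:bounded} gives
\[
\sum_{k=1}^{\infty} (u_k - a)\, b^{-k} = 0 \quad \text{and} \quad \sum_{k=1}^{\infty} (v_k - a)\, b^{-k} = 1.
\]
Subtracting, $1/b$ is a zero of $1 - \sum_{k \geq 1} (v_k - u_k) z^k$. This power series converges for $\lvert z \rvert < 1$ and equals $1$ at the origin, so its zeros are isolated. Moreover, the first equation determines $a$ from $b$. Thus $(\beta,\alpha)$ is an isolated point of $\bigcap_n K_n$.

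Let $B \subset \Delta^{\circ}$ be any closed disc centred at $(\beta,\alpha)$ which is small enough to contain no other point of $\bigcap_n K_n$. By compactness, we can fix $n$ such that $K_n$ misses the boundary circle of $B$.

\medskip
\noindent\textbf{Step 2: maximise the slope.}
Choose a point $(b_*,a_*)$ of the non-empty compact set $K_n \cap B$ with $b_*$ maximal. It lies in the interior of $B$. At this point, \emph{both $0$ and $1$ occur among $x_1, \ldots, x_n, y_1, \ldots, y_n$.}

Indeed, each of these $2n$ numbers is strictly increasing in $a$, because
\[
\partial x_k / \partial a = \partial y_k / \partial a = 1 + b + \cdots + b^{k-1} > 0.
\]
If the value $0$ did not occur, a small decrease of $a$ would put all of them in $(0,1)$. If $1$ did not occur, a small increase of $a$ would do so. In either case we could then increase $b$ slightly without leaving $K_n \cap B$, contrary to maximality.

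\medskip
\noindent\textbf{Step 3: both endpoints reach the discontinuity.}
We work at $(b_*,a_*)$. Suppose that $1$ does not reach $p_{b_*,a_*}$. By (B), none of $y_1, \ldots, y_n$ equals $0$ or $1$. So by Step 2 there are $j, k \in \{1, \ldots, n\}$ with $x_j = 0$ and $x_k = 1$, and we take $k$ minimal. By (B), applied to the path starting at $x_k$, we have $j < k$. Put $m = k - j$.

The points $x_0, \ldots, x_{k-1}$ lie in $[0,1)$, so they form an orbit of $T^{+}_{b_*,a_*}$, and $x_j = x_0$. Hence $u_{j+i} = u_i$ for $1 \leq i < m$, and $x_{k-1} = x_{m-1}$. The latter gives $u_m - u_k = x_k - x_m \in (0,1]$, so $u_m - u_k = 1$. These relations between the digits yield the polynomial identity
\[
x_k - x_m = b^m x_j + 1.
\]
But this identity fails at $(\beta,\alpha)$, where $x_j$, $x_k$ and $x_m$ all lie in $[0,1)$. Therefore $1$ reaches $p_{b_*,a_*}$.

If $0$ did not reach $p_{b_*,a_*}$, the mirror argument would give $y_j = 1$ and a first index $k > j$ with $y_k = 0$. With $m = k-j$, it would yield the identity $y_k - y_m = b^m (y_j - 1) - 1$. This too fails at $(\beta,\alpha)$, where every $y_i$ lies in $(0,1]$.

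\medskip
By Lemma \ref{lem:sft}, the shift $\Omega_{b_*,a_*}$ is of finite type. Since $(b_*,a_*) \in B$ and $B$ can be taken arbitrarily small, the theorem follows. \qed

\begin{remark}
The number of branches plays no role. For $\beta > 1$ and $0 < \alpha < 1$ with $\alpha + \beta \notin \mathbb{Z}$, use the digits $0, \ldots, \lfloor \alpha + \beta \rfloor$, a locally constant alphabet. Read ``reaches $p$'' as ``reaches a point $x$ with $\beta x + \alpha \in \mathbb{Z}$''. The same proof then shows that the parameters of finite type are dense in $(1,\infty) \times [0,1)$.
\end{remark}

\end{document}
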